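\documentclass[11pt, twoside]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\usepackage{enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^{N-1}}
\newcommand{\E}{\mathcal E}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cell}{C_{N,p,\gamma}^{\mathrm{cell}}}

\begin{document}

\title{\bf\Large A Short Proof of the Gamma-Convergence of\\
Weak-Type Nonlocal Functionals\footnotetext{\hspace{-0.35cm} 2020 {\it
Mathematics Subject Classification}. Primary 49J45; Secondary 46E35, 26B30.
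\endgraf {\it Key words and phrases.} Gamma-convergence, nonlocal functional,
periodic cell formula, Sobolev space, bounded variation.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-0.8cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract.}\quad
Let $p\in[1,\infty)$ and $\gamma\in\R\setminus\{0\}$. Lin, Yang, Yang, Yuan,
and Zhang recently determined the $\Gamma$-limit of
\begin{align*}
\lambda^p\iint_{\{(x,y)\in\Omega\times\Omega:\
|u(x)-u(y)|>\lambda|x-y|^{1+\gamma/p}\}}|x-y|^{\gamma-N}\,dy\,dx,
\end{align*}
both on bounded Lipschitz domains and on $\R^N$, thereby solving problems of
Brezis and of Brezis, Seeger, Van Schaftingen, and Yung. We give a short and
self-contained proof of their results for all values of the parameters.
The coefficient of the limit is expressed as an infimum over periodic
perturbations of linear functions, and one gluing inequality then yields both
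the lower and the upper bound. The lower bound comes from averaging over
translates of a cube. It treats $BV$ and Sobolev functions together and needs
no blow-up, covering theorem, or fine structure of $BV$ functions.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

Let $N\in\mathbb N$ and $p\in[1,\infty)$, and let $\Omega\subset\R^N$ be open.
For any $u\in L^1_\loc(\Omega)$, define the \emph{local energy}
\begin{align*}
\E(u;\Omega):=\begin{cases}
\displaystyle\int_\Omega|\nabla u|^p\,dx,
&p\in(1,\infty)\ \text{and}\ \nabla u\in L^p(\Omega;\R^N),\\
|Du|(\Omega),&p=1\ \text{and}\ Du\ \text{is a finite measure on}\ \Omega,\\
\infty,&\text{otherwise},
\end{cases}
\end{align*}
where derivatives are taken in the sense of distributions. Thus $\E(\cdot;\Omega)$
is finite exactly on the homogeneous space $\dot W^{1,p}(\Omega)$ or
$\dot{BV}(\Omega)$. It is lower semicontinuous on $L^1_\loc(\Omega)$, and
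$\E(u;\Omega)$ is the supremum of $\E(u;\Omega')$ over all open $\Omega'\Subset\Omega$.

Bourgain, Brezis, and Mironescu \cite{bbm01} recovered this energy as a limit of
convex double integrals, and Ponce \cite{p04} proved the corresponding
$\Gamma$-convergence. Brezis et al. \cite{bvy21,bsvy24} later found formulae of
weak type. For $\gamma\in\R\setminus\{0\}$, $\lambda\in(0,\infty)$, and a
measurable function $u:\Omega\to\R$, these involve the nonconvex functional
\begin{align}\label{eq:F}
F_\lambda(u;\Omega):=\lambda^p\iint_{\{(x,y)\in\Omega\times\Omega:\
|u(x)-u(y)|>\lambda|x-y|^{1+\gamma/p}\}}|x-y|^{\gamma-N}\,dy\,dx.
\end{align}
The relevant limit is $\lambda\to\lambda_\gamma$, where $\lambda_\gamma:=\infty$
if $\gamma>0$ and $\lambda_\gamma:=0$ if $\gamma<0$. Whether $F_\lambda$
$\Gamma$-converges to a multiple of $\E$ was asked in \cite[Section~7C]{bsvy24}
for $\Omega=\R^N$, and in \cite[Open Problem~9.3]{b23} for bounded domains and
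$\gamma=N$. Here $F_\lambda(\cdot;\Omega)$ is said to \emph{$\Gamma$-converge} to
$\Psi$ in a metric space $X$ if the following holds for any sequence
$\lambda_j\to\lambda_\gamma$ and any $u\in X$: every sequence $u_j\to u$ satisfies
$\varliminf_jF_{\lambda_j}(u_j;\Omega)\ge\Psi(u)$, and some sequence $u_j\to u$,
called a \emph{recovery sequence}, satisfies
$\varlimsup_jF_{\lambda_j}(u_j;\Omega)\le\Psi(u)$.

The case $\gamma=-p$ goes back to Nguyen \cite{n11}; see also Brezis and Nguyen
\cite{bn18,bn20} and, for the value of the constant, Antonucci et al.
\cite{agmp20}. For $\gamma\in(-1,0)$, Nguyen \cite[Theorem~29]{n25} showed that
the $\Gamma$-limit in $L^p$ is zero. Lower bounds with nonoptimal constants are
due to Bourgain and Nguyen \cite{bn06} for $\gamma=-p$, to Gobbino and Picenni
\cite{gp25} for $\gamma>0$, and to Picenni \cite{p26} and Lin et al. \cite{l26b}
for $\gamma<-p$. Dai et al. \cite{dyyz26} obtained such bounds for all
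$\gamma\notin(-1,0]$ by an elementary argument. The two problems were solved by
Lin et al., first for $\gamma>0$ on bounded domains \cite{l26a} and then in
general \cite{l26b}. The purpose of this article is to give a short proof of the
results of \cite{l26b}.

We write $F_\lambda(u;\Omega)=\int f_\lambda(u;\Omega)\,dx$, where the
\emph{energy density} is given, for $x\in\Omega$, by
\begin{align*}
f_\lambda(u;\Omega)(x):=\lambda^p\int_{\{y\in\Omega:\
|u(x)-u(y)|>\lambda|x-y|^{1+\gamma/p}\}}|x-y|^{\gamma-N}\,dy
\end{align*}
and is $0$ for $x\notin\Omega$. We abbreviate $f_\lambda(u):=f_\lambda(u;\R^N)$
and let $Q:=[0,1)^N$, $Q_0:=(-\frac12,\frac12)^N$, and $\ell(x):=x_N$.

\begin{definition}
The \emph{affine cell constant} of \cite{l26b} is
\begin{align*}
\cell:=\inf\left\{\varliminf_{j\to\infty}F_{\lambda_j}(u_j;Q_0):\
\lambda_j\to\lambda_\gamma,\ u_j\to\ell\ \text{in}\ L^p(Q_0)\right\}.
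\end{align*}
The \emph{periodic cell constant} is
\begin{align}\label{eq:kappa}
\kappa:=\inf\frac1{|\xi|^p}\int_Qf_\Lambda(w)\,dx,
\end{align}
where the infimum runs over all $\xi\in\R^N\setminus\{\mathbf0\}$, all
$\Lambda\in(0,\infty)$, and all measurable $w:\R^N\to\R$ for which
$x\mapsto w(x)-\xi\cdot x$ is bounded and $\Z^N$-periodic.
\end{definition}

Apart from its last assertion, our first theorem is
\cite[Theorems~1.2 and~1.3]{l26b}.

\begin{theorem}\label{thm:dom}
Let $p\in[1,\infty)$ and $\gamma\in\R\setminus\{0\}$. Let $\Omega\subset\R^N$ be a
bounded Lipschitz domain, meaning a bounded open interval if $N=1$.
\begin{enumerate}[{\rm(i)}]
\item If $\gamma\in(-\infty,-1]\cup(0,\infty)$, then $\cell\in(0,\infty)$ and
$F_\lambda(\cdot;\Omega)$ $\Gamma$-converges in $L^p(\Omega)$ to
$\cell\,\E(\cdot;\Omega)$.
\item If $\gamma\in(-1,0)$, then $F_\lambda(\cdot;\Omega)$ $\Gamma$-converges in
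$L^p(\Omega)$ to $0$.
\end{enumerate}
In both cases $\cell=\kappa$.
\end{theorem}

A function $u\in\dot{BV}(\R)$ has finite essential limits $u_\pm$ at $\pm\infty$.
They enter the whole-space result, which is \cite[Theorem~1.5]{l26b}.

\begin{theorem}\label{thm:whole}
Let $p\in[1,\infty)$ and $\gamma\in\R\setminus\{0\}$. Then $F_\lambda(\cdot;\R^N)$
$\Gamma$-converges in $L^1_\loc(\R^N)$. The limit is
\begin{enumerate}[{\rm(i)}]
\item $\cell\,\E(\cdot;\R^N)$ if $\gamma\in(-\infty,-1]\cup(0,\infty)$ and
$(N,p,\gamma)\ne(1,1,-1)$;
\item $C^{\rm cell}_{1,1,-1}[|Du|(\R)+|u_+-u_-|]$ for $u\in\dot{BV}(\R)$, and
$\infty$ for all other $u$, if $(N,p,\gamma)=(1,1,-1)$;
\item $0$ if $\gamma\in(-1,0)$.
\end{enumerate}
\end{theorem}

Our proof works with $\kappa$ throughout, and the identity $\cell=\kappa$ falls
out at the end. Since \eqref{eq:kappa} contains no limit, rescaling one competitor
gives recovery sequences for all affine functions. Gluing these with a partition
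of unity gives the upper bound.

For the lower bound, we glue together translates of the restriction of $u_j$ to a
small cube, and so produce a competitor in \eqref{eq:kappa}. The cost is the
mismatch between neighboring copies, which overlap in strips of relative width
$\eta$. We do not try to make this cost small on any particular cube. Instead, we
average over all translates of a cube with an edge in a given direction $e$. The
mismatch is a sum of increments of the limit $u$ in directions almost orthogonal
to $e$, so its average is controlled by the standard estimate for difference
quotients. The outcome is an inequality between measures, namely \eqref{eq:key},
whose error term is small wherever $e$ is close to the direction of $Du$. The
Radon--Nikodym theorem finishes the argument, for all $p\in[1,\infty)$ at once.

This replaces the longest parts of \cite{l26b}: the separate blow-ups of the
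absolutely continuous, jump, and Cantor parts of $Du$, the Morse covering theorem,
the analysis of monotone profiles by means of the weak-type inequality of
\cite{bsvy24}, the boundary modification of cell sequences, and the piecewise
affine approximation. The cases $\gamma=-p$ and $\gamma\in(-1,0)$, which
\cite{l26b} derives from earlier theorems, are covered by the same argument. We
assume no known result on $F_\lambda$, only textbook facts on measures and on
Sobolev and $BV$ functions.

Several ingredients are borrowed. The gluing inequality (Lemma~\ref{lem:glue}) is
a pointwise version, for many functions, of the cutoff estimate
\cite[Lemma~2.4]{l26b}, and belongs to the tradition of De Giorgi's fundamental
estimate \cite{dm93}. Periodic cell formulae are classical in homogenization
\cite{m87}, and a profile is repeated to approximate an affine function in
\cite[Proposition~4.5]{l26b}. The comparison of Radon--Nikodym densities follows
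Fonseca and M\"uller \cite{fm92}. The nonoptimal bound of
Section~\ref{sec:positive} is known. Our proof of it is a condensed variant of the
dyadic iteration of truncated differences in \cite[Lemma~3.5]{l26b} and
\cite{dyyz26}; the latter article credits the control of the remainder to
R.~L.~Frank. Finally, the inversion used for Theorem~\ref{thm:whole}(ii) is taken
from \cite[Subsection~6.2]{l26b}.

The article has five further sections. Section~\ref{sec:prelim} contains the
gluing inequality, and Section~\ref{sec:positive} the nonoptimal lower bound.
The optimal lower bound is proved in Section~\ref{sec:liminf}. We construct
recovery sequences and prove Theorem~\ref{thm:dom} in Section~\ref{sec:limsup},
and we prove Theorem~\ref{thm:whole} in Section~\ref{sec:whole}.

We close with some conventions. The parameters $N$, $p$, and $\gamma$ are fixed,
and $C$ stands for a positive constant that depends only on them and may change
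between occurrences. We write $|A|$ for the Lebesgue measure of $A$, $B_R$ for the
open ball of radius $R$ about the origin, $[x,y]$ for the segment from $x$ to $y$,
and $e_N:=(0,\ldots,0,1)$. We agree that $0\cdot\infty=0$.

\section{Preliminaries}\label{sec:prelim}

In this section, we record some elementary properties of $f_\lambda$ and prove the
gluing inequality. Let $c,r\in(0,\infty)$, $b\in\R$, and $x_0\in\R^N$, and let $O$
be an orthogonal matrix. If $u(x_0+rOz)=crv(z)+b$ for all $z\in U$, then a change
of variables gives
\begin{align}\label{eq:scale}
f_\lambda(u;x_0+rOU)(x_0+rOz)=c^pf_{\lambda r^{\gamma/p}/c}(v;U)(z).
\end{align}
Polar coordinates and the substitution $\tau=\lambda^p|h|^\gamma$ give, for any
$L\in[0,\infty)$,
\begin{align}\label{eq:int}
\lambda^p\int_{\{h\in\R^N:\ \lambda|h|^{\gamma/p}<L\}}|h|^{\gamma-N}\,dh
=\frac{\mathcal H^{N-1}(\Sph)}{|\gamma|}L^p.
\end{align}

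Interactions at a fixed distance are negligible in the following sense. Let
$K,d\in(0,\infty)$ and suppose that $w:\R^N\to\R$ satisfies
\begin{align}\label{eq:growth}
|w(x)-w(y)|\le K(1+|x-y|)\quad\text{for all }x,y\in\R^N.
\end{align}
If $|x-y|\ge d$, then $|w(x)-w(y)|\le K(1+1/d)|x-y|$. Hence the points $y$ with
$|x-y|\ge d$ contribute to $f_\lambda(w)(x)$ at most
\begin{align}\label{eq:far}
\omega_{K,d}(\lambda):=\lambda^p\int_{\{|h|\ge d:\ \lambda|h|^{\gamma/p}<K(1+1/d)\}}
|h|^{\gamma-N}\,dh,
\end{align}
and $\omega_{K,d}(\lambda)\to0$ as $\lambda\to\lambda_\gamma$. Indeed, if
$\gamma>0$, the domain of integration is eventually empty and, if $\gamma<0$, then
$\omega_{K,d}(\lambda)\le C\lambda^pd^\gamma$.

\begin{lemma}\label{lem:kappa}
The constant $\kappa$ is finite, and $\kappa=0$ if $\gamma\in(-1,0)$.
\end{lemma}

\begin{proof}
Finiteness follows from \eqref{eq:int} on taking $w:=\ell$. Let $\gamma\in(-1,0)$,
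$\xi:=e_N$, and $w(x):=\lfloor x_N\rfloor$. Since
$|\{x\in Q:w(x+h)\ne w(x)\}|\le\min\{1,|h|\}$, we have
\begin{align*}
\kappa\le\Lambda^p\int_{\R^N}\min\{1,|h|\}\,|h|^{\gamma-N}\,dh
\end{align*}
for any $\Lambda\in(0,\infty)$. The integral is finite, so $\kappa=0$.
\end{proof}

Let $\eta\in(0,\frac12)$ and $P:=(-\eta,1+\eta)^N$. Let $\phi$ be the convolution
of $\mathbf 1_Q$ with a standard mollifier supported in $B_{\eta/2}$. For
$r\in(0,\infty)$ and $k\in\Z^N$, let
\begin{align*}
P_k:=r(k+P)\quad\text{and}\quad\phi_k(x):=\phi\left(\frac xr-k\right).
\end{align*}
Then $\phi_k\ge0$, $\sum_k\phi_k=1$, and $|\nabla\phi_k|\le C/(\eta r)$. Each
point lies in at most $2^N$ of the cubes $P_k$, and $\phi_k(y)>0$ implies
$y+B_{\eta r/2}\subset P_k$.

\begin{lemma}\label{lem:glue}
For each $k\in\Z^N$, let $v_k:P_k\to\R$ be measurable. Assume that
$w:=\sum_k\phi_kv_k$ satisfies \eqref{eq:growth}, and let
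\begin{align*}
\Delta(x):=\max\left\{|v_k(x)-v_l(x)|:\ k,l\in\Z^N,\ x\in P_k\cap P_l\right\}.
\end{align*}
Then, for any $\alpha\in(0,1)$, $\lambda\in(0,\infty)$, and $x\in\R^N$,
\begin{align*}
f_\lambda(w)(x)\le\frac1{\alpha^p}\sum_{k\in\Z^N}f_{\alpha\lambda}(v_k;P_k)(x)
+C\left[\frac{\Delta(x)}{(1-\alpha)\eta r}\right]^p+\omega_{K,\eta r/2}(\lambda).
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{eq:far}, we need only consider those $y$ with $|x-y|<\eta r/2$. Let
$\mathcal I:=\{k:x\in P_k\}$. If $\phi_k(x)>0$ or $\phi_k(y)>0$, then
$k\in\mathcal I$ and $y\in P_k$. Therefore
\begin{align*}
w(y)-w(x)=\sum_{k\in\mathcal I}\phi_k(y)[v_k(y)-v_k(x)]
+\sum_{k\in\mathcal I}[\phi_k(y)-\phi_k(x)][v_k(x)-w(x)].
\end{align*}
The first sum is a convex combination. The second one has modulus at most
$C\Delta(x)|x-y|/(\eta r)$. Thus, if $|w(y)-w(x)|>\lambda|x-y|^{1+\gamma/p}$,
then either
\begin{align*}
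|v_k(y)-v_k(x)|>\alpha\lambda|x-y|^{1+\gamma/p}
\quad\text{for some $k$ with $x,y\in P_k$,}
\end{align*}
or $\lambda|x-y|^{\gamma/p}<C\Delta(x)/[(1-\alpha)\eta r]$. Integration in $y$
bounds the contribution of the first alternative by the first term of the claimed
inequality. By \eqref{eq:int}, the second alternative gives the second term.
\end{proof}

\section{A Positive Lower Bound}\label{sec:positive}

The next proposition has two uses. It shows that limits of sequences with bounded
energy are Sobolev or $BV$ functions, and it will imply that $\kappa>0$.

\begin{proposition}\label{prop:coerc}
Let $\gamma\in(-\infty,-1]\cup(0,\infty)$, and let $\Omega\subset\R^N$ be bounded
and open. Let $\lambda_j\to\lambda_\gamma$, and let $u_j:\Omega\to[-M,M]$ be
measurable functions converging almost everywhere to $u$, where $M\in(0,\infty)$.
Then
\begin{align*}
\E(u;\Omega)\le C\varliminf_{j\to\infty}F_{\lambda_j}(u_j;\Omega).
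\end{align*}
\end{proposition}

\begin{proof}
\emph{Step 1: A midpoint inequality.}
Fix $n\in\mathbb N$ and let $\Phi(s):=\int_0^sp\min\{t,n\}^{p-1}\,dt$ for $s\ge0$.
This function is convex and nondecreasing, satisfies
$\Phi(s)\le\min\{s^p,pn^{p-1}s\}$, and increases to $s^p$ as $n\to\infty$. For
$\tau\in(0,\infty)$, let
\begin{align*}
g(s,\tau):=\begin{cases}
\max\{\Phi(s)-\tau,0\},&\gamma\le-1,\\
\min\{\Phi(s),\tau\},&\gamma>0,
\end{cases}
\qquad\text{and}\qquad b(s,\tau):=\tau\mathbf 1_{\{s^p>\tau\}}.
\end{align*}
We claim that, if $s,s_1,s_2\ge0$ and $s\le(s_1+s_2)/2$, then
\begin{align}\label{eq:mid}
g(s,2^\gamma\tau)\le\frac{g(s_1,\tau)+g(s_2,\tau)}2
+2^{|\gamma|}\left[b(s,2^\gamma\tau)+b(s_1,\tau)+b(s_2,\tau)\right].
\end{align}
Let $\gamma\le-1$. The left-hand side vanishes unless $s^p>2^\gamma\tau$. In that
case it is at most $g(s,\tau)+\tau=g(s,\tau)+2^{|\gamma|}b(s,2^\gamma\tau)$, and
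\eqref{eq:mid} holds because $g(\cdot,\tau)$ is convex and nondecreasing. Now let
$\gamma>0$. If $s_1^p\le\tau$ and $s_2^p\le\tau$, then $g(s_i,\tau)=\Phi(s_i)$ for
$i\in\{1,2\}$, and \eqref{eq:mid} follows from the convexity and monotonicity of
$\Phi$. Otherwise,
$g(s,2^\gamma\tau)\le2^\gamma\tau\le2^\gamma[b(s_1,\tau)+b(s_2,\tau)]$.

\emph{Step 2: Telescoping.}
Let $v:\Omega\to[-M,M]$ be measurable with $F_\lambda(v;\Omega)<\infty$. Let
$\Omega_h:=\{x:[x,x+h]\subset\Omega\}$ and $s(x,h):=|v(x+h)-v(x)|/|h|$. For
$r\in(0,\infty)$, define
\begin{align*}
I(r):=\int_{r\le|h|<2r}\int_{\Omega_h}g\left(s(x,h),\lambda^p|h|^\gamma\right)
\,dx\,\frac{dh}{|h|^N},
\end{align*}
and define $J(r)$ in the same way with $b$ in place of $g$. By \eqref{eq:F},
\begin{align}\label{eq:sumJ}
\sum_{i=0}^\infty J(2^{-i}r)\le F_\lambda(v;\Omega).
\end{align}
If $x\in\Omega_{2h}$, then $x,x+h\in\Omega_h$ and
$s(x,2h)\le[s(x,h)+s(x+h,h)]/2$. Since $dh/|h|^N$ is invariant under dilations,
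integrating \eqref{eq:mid} with $\tau:=\lambda^p|h|^\gamma$ gives
\begin{align}\label{eq:rec}
I(2r)\le I(r)+2^{|\gamma|}[J(2r)+2J(r)].
\end{align}
Moreover, $I(2^{-i}r)\to0$ as $i\to\infty$. For $\gamma>0$, this follows from
$g(s,\tau)\le\tau$. For $\gamma\le-1$ and $|h|\le1$, we have
$s(x,h)\le2M|h|^{-1}\le2M|h|^\gamma$, and $g$ vanishes where $b$ does. Hence
$I(t)\le2pn^{p-1}M\lambda^{-p}J(t)$ for $t\le\frac12$, and
$J(2^{-i}r)\to0$ by \eqref{eq:sumJ}. Iterating \eqref{eq:rec}, we conclude that
\begin{align}\label{eq:I}
I(r)\le3\cdot2^{|\gamma|}F_\lambda(v;\Omega).
\end{align}

\emph{Step 3: Passage to the limit.}
Let $L:=\varliminf_jF_{\lambda_j}(u_j;\Omega)$, which we may assume to be finite.
If $s_j\to s$ and $h\ne\mathbf0$, then $g(s_j,\lambda_j^p|h|^\gamma)\to\Phi(s)$,
for either sign of $\gamma$. We apply \eqref{eq:I} with $v:=u_j$ and
$\lambda:=\lambda_j$, use Fatou's lemma, and then let $n\to\infty$. This gives
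\begin{align}\label{eq:shell}
\int_{r\le|h|<2r}\int_{\Omega_h}\frac{|u(x+h)-u(x)|^p}{|h|^p}\,dx\,\frac{dh}{|h|^N}
\le CL\quad\text{for any }r\in(0,\infty).
\end{align}
Fix $\psi\in C_{\rm c}^\infty(\{1<|h|<2\})$ with integral $1$. For an open set
$\Omega'\Subset\Omega$, small $r$, and $x\in\Omega'$, let
$u^r(x):=r^{-N}\int u(x+h)\psi(h/r)\,dh$. Since $\nabla\psi$ has integral zero,
\begin{align*}
|\nabla u^r(x)|\le C\int_{r\le|h|<2r}\frac{|u(x+h)-u(x)|}{|h|}\,\frac{dh}{|h|^N}.
\end{align*}
H\"older's inequality and \eqref{eq:shell} yield $\E(u^r;\Omega')\le CL$. It
remains to let $r\to0$ and then to take the supremum over $\Omega'$.
\end{proof}

\section{The $\Gamma$-Liminf Inequality}\label{sec:liminf}

In this section, we prove the optimal lower bound on an arbitrary open set.

\begin{theorem}\label{thm:liminf}
Let $\gamma\in\R\setminus\{0\}$, $\Omega\subset\R^N$ be open, and
$\lambda_j\to\lambda_\gamma$. If the measurable functions $u_j:\Omega\to\R$
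converge to $u\in L^1_\loc(\Omega)$, either almost everywhere or in
$L^1_\loc(\Omega)$, then
\begin{align*}
\varliminf_{j\to\infty}F_{\lambda_j}(u_j;\Omega)\ge\kappa\,\E(u;\Omega).
\end{align*}
\end{theorem}

We first turn an arbitrary function on the cube $P=(-\eta,1+\eta)^N$ into a
competitor in \eqref{eq:kappa}.

\begin{lemma}\label{lem:tile}
Let $\eta\in(0,\frac12)$, $\alpha\in(0,1)$, and $\lambda_j\to\lambda_\gamma$. Let
$v_j:P\to\R$ be uniformly bounded measurable functions converging almost
everywhere to $v$. Then, for any $\xi\in\R^N$,
\begin{align*}
\kappa|\xi|^p\le\frac1{\alpha^p}\varliminf_{j\to\infty}F_{\lambda_j}(v_j;P)
+\frac C{(1-\alpha)^p\eta^p}\sum_{k\in\Z^N\setminus\{\mathbf0\}}
\int_{P\cap(P-k)}|v(z+k)-v(z)-\xi\cdot k|^p\,dz.
\end{align*}
\end{lemma}

\begin{proof}
We may assume $\xi\ne\mathbf0$. Take $r:=1$, let
$v_{j,k}(x):=v_j(x-k)+\xi\cdot k$ for $x\in P_k$, and let
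$w_j:=\sum_k\phi_kv_{j,k}$. The function
\begin{align*}
w_j(x)-\xi\cdot x=\sum_{k\in\Z^N}\phi(x-k)[v_j(x-k)-\xi\cdot(x-k)]
\end{align*}
is $\Z^N$-periodic and bounded uniformly in $j$. Hence $w_j$ satisfies
\eqref{eq:growth} with $K$ independent of $j$, and
$\kappa|\xi|^p\le\int_Qf_{\lambda_j/\alpha}(w_j)\,dx$. We estimate this integral
by Lemma~\ref{lem:glue} with $\lambda:=\lambda_j/\alpha$. The cubes $Q-k$ tile
$\R^N$, so
\begin{align*}
\sum_{k\in\Z^N}\int_Qf_{\lambda_j}(v_{j,k};P_k)\,dx
=\sum_{k\in\Z^N}\int_{Q-k}f_{\lambda_j}(v_j;P)\,dz=F_{\lambda_j}(v_j;P).
\end{align*}
Likewise, substituting $z=x-l$ and $k=l-m$, we obtain
\begin{align*}
\int_Q\Delta^p\,dx\le\sum_{l\ne m}\int_{Q\cap P_l\cap P_m}|v_{j,m}-v_{j,l}|^p\,dx
=\sum_{k\ne\mathbf0}\int_{P\cap(P-k)}|v_j(z+k)-v_j(z)-\xi\cdot k|^p\,dz.
\end{align*}
The lemma follows on letting $j\to\infty$, by dominated convergence and because
$\omega_{K,\eta/2}(\lambda_j/\alpha)\to0$.
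\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:liminf}]
\emph{Step 1: Reductions.}
We may assume $\kappa>0$, so that $\gamma\notin(-1,0)$ by Lemma~\ref{lem:kappa}.
Truncating at the levels $\pm M$ and shrinking $\Omega$ do not increase
$F_\lambda$. By the properties of $\E$ recalled in the introduction, we may thus
assume that $\Omega$ is bounded and that $u_j$ and $u$ are Borel functions with
values in $[-M,M]$. Passing to a subsequence, we may further assume that
$u_j\to u$ almost everywhere, that $F_{\lambda_j}(u_j;\Omega)\to L<\infty$, and
that the measures $f_{\lambda_j}(u_j;\Omega)\,dx$ converge weakly$^*$ to a Radon
measure $\mu$ on $\Omega$. Then $\mu(\Omega)\le L$ and
\begin{align}\label{eq:mu}
\varlimsup_{j\to\infty}F_{\lambda_j}(u_j;U)\le\mu(\overline U)
\quad\text{for any open }U\Subset\Omega.
\end{align}
By Proposition~\ref{prop:coerc}, $\E(u;\Omega)<\infty$. Let
$\nu:=|\nabla u|^p\,dx$ if $p>1$ and $\nu:=|Du|$ if $p=1$. Let
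$\sigma:\Omega\to\Sph$ be a Borel map such that $\nabla u=\sigma|\nabla u|$ or
$Du=\sigma|Du|$, respectively. It suffices to show that $\mu\ge\kappa\nu$.

\emph{Step 2: Averaging over translations.}
We claim that, for any $e\in\Sph$, $\alpha\in(0,1)$, $\eta\in(0,\frac12)$, and
open set $A\subset\Omega$,
\begin{align}\label{eq:key}
\kappa\int_A|\sigma\cdot e|^p\,d\nu\le\frac{(1+2\eta)^N}{\alpha^p}\mu(A)
+\frac C{(1-\alpha)^p}\int_A\left(\eta+\eta^{1-p}|\sigma-e|^p\right)d\nu.
\end{align}
After a rotation, which by \eqref{eq:scale} preserves $F_\lambda$, we may assume
$e=e_N$. Let $A'\Subset A$ be open, and let $r>0$ be so small that
$\overline{A'}+r\overline P\subset A$. For $x\in A'$ and $z\in P$, let
$v^x(z):=u(x+rz)/r$. The usual estimate for difference quotients gives, for any
$a,b\in P$,
\begin{align}\label{eq:dq}
\int_{A'}|v^x(b)-v^x(a)|^p\,dx\le\int_A|\sigma\cdot(b-a)|^p\,d\nu.
\end{align}
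(For smooth $u$, integrate along the segment $[x+ra,x+rb]$ and use Jensen's
inequality; in general, mollify.)

Fix $x\in A'$. We apply Lemma~\ref{lem:tile} to the functions
$z\mapsto u_j(x+rz)/r$, with the parameters $\lambda_jr^{\gamma/p}$ and with
$\xi:=[v^x(e)-v^x(\mathbf0)]e$. In view of \eqref{eq:scale} and \eqref{eq:mu},
this gives
\begin{align}\label{eq:cube}
\kappa\left|\frac{u(x+re)-u(x)}r\right|^p\le\frac{\mu(x+r\overline P)}{\alpha^pr^N}
+\frac C{(1-\alpha)^p\eta^p}\sum_{k\ne\mathbf0}\int_{P\cap(P-k)}|m_k(x,z)|^p\,dz,
\end{align}
where
\begin{align*}
m_k(x,z):=v^x(z+k)-v^x(z)-k_N[v^x(e)-v^x(\mathbf0)].
\end{align*}
The set $P\cap(P-k)$ is empty unless $k\in\{-1,0,1\}^N$, and its measure is at
most $2^N\eta$ when $k\ne\mathbf0$. Let $z\in P\cap(P-k)$.
\begin{itemize}
\item If $k_N=0$, then $m_k(x,z)=v^x(z+k)-v^x(z)$.
\item If $k_N=1$, then $|z_N|<\eta$ and
$m_k(x,z)=[v^x(z+k)-v^x(e)]-[v^x(z)-v^x(\mathbf0)]$.
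\item If $k_N=-1$, then $|z_N-1|<\eta$ and
$m_k(x,z)=[v^x(z+k)-v^x(\mathbf0)]-[v^x(z)-v^x(e)]$.
\end{itemize}
In each case, $m_k(x,z)$ consists of at most two increments $v^x(b)-v^x(a)$, where
$a,b\in P$ do not depend on $x$ and $|(b-a)\cdot e|\le\eta$. For such points,
$|\sigma\cdot(b-a)|\le\eta+2\sqrt N|\sigma-e|$. Hence \eqref{eq:dq} implies that
\begin{align*}
\int_{A'}|m_k(x,z)|^p\,dx\le C\int_A\left(\eta^p+|\sigma-e|^p\right)d\nu.
\end{align*}
By Fubini's theorem, we also have
$\int_{A'}\mu(x+r\overline P)\,dx\le(1+2\eta)^Nr^N\mu(A)$. Integrating
\eqref{eq:cube} over $x\in A'$, we therefore find that
$\kappa\int_{A'}|[u(x+re)-u(x)]/r|^p\,dx$ is at most the right-hand side of
\eqref{eq:key}.

As $r\to0$, these difference quotients converge in the sense of distributions to
the derivative of $u$ in the direction $e$. By lower semicontinuity of the $L^p$
norm, or of the total variation if $p=1$, the same bound holds for
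$\kappa\int_{A'}|\sigma\cdot e|^p\,d\nu$. Letting $A'$ increase to $A$ proves
\eqref{eq:key}.

\emph{Step 3: Choice of the direction.}
By outer regularity, \eqref{eq:key} holds for all Borel sets $A\subset\Omega$. Let
$\theta$ be the density, with respect to $\nu$, of the absolutely continuous part
of $\mu$. Using sets $A$ on which the singular part vanishes, we obtain, at
$\nu$-almost every point $x$,
\begin{align*}
\kappa|\sigma(x)\cdot e|^p\le\frac{(1+2\eta)^N}{\alpha^p}\theta(x)
+\frac C{(1-\alpha)^p}\left[\eta+\eta^{1-p}|\sigma(x)-e|^p\right].
\end{align*}
Outside a single $\nu$-null set, this holds for a countable dense set of triples
$(e,\eta,\alpha)$, and hence for all of them by continuity. Take $e:=\sigma(x)$,
let $\eta\to0$, and then let $\alpha\to1$. This gives $\theta(x)\ge\kappa$, and
thus $L\ge\mu(\Omega)\ge\kappa\nu(\Omega)=\kappa\,\E(u;\Omega)$.
\end{proof}

\section{The $\Gamma$-Limsup Inequality on Bounded Domains}\label{sec:limsup}

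In Subsection~\ref{sub:smooth}, we approximate smooth functions. In
Subsection~\ref{sub:dom}, we deduce Theorem~\ref{thm:dom} by density.

\subsection{Recovery Sequences for Smooth Functions}\label{sub:smooth}

\begin{proposition}\label{prop:smooth}
Let $\gamma\in\R\setminus\{0\}$, and let $u\in C^\infty(\R^N)$ have compactly
supported gradient. Let $A\subset\R^N$ be bounded and open, and let
$\varepsilon\in(0,\infty)$. Then there exist measurable functions
$u_\lambda:\R^N\to\R$ such that, for all $\lambda$ close enough to $\lambda_\gamma$,
\begin{align*}
\sup_{\R^N}|u_\lambda-u|\le\varepsilon,\qquad
\int_Af_\lambda(u_\lambda)\,dx\le\kappa\int_{\overline A}|\nabla u|^p\,dx+\varepsilon,
\end{align*}
and $u_\lambda(x)=u(x)$ whenever
$\operatorname{dist}(x,\operatorname{supp}\nabla u)\ge1$.
\end{proposition}

\begin{proof}
\emph{Step 1: Affine functions.}
Fix $\kappa'>\kappa$ and a competitor $(\xi,\Lambda,w)$ in \eqref{eq:kappa} with
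$\int_Qf_\Lambda(w)\,dx\le\kappa'|\xi|^p$. Any nonconstant affine function has the
form $a(x)=c\,\xi\cdot Ox+b$, with $c\in(0,\infty)$, $O$ orthogonal, and $b\in\R$.
Let
\begin{align*}
a^\lambda(x):=c\delta\,w\left(\frac{Ox}\delta\right)+b,\qquad\text{where }
\delta:=\left(\frac{c\Lambda}\lambda\right)^{p/\gamma}.
\end{align*}
As $\lambda\to\lambda_\gamma$, we have $\delta\to0$, and hence $a^\lambda\to a$
uniformly on $\R^N$. By \eqref{eq:scale},
$f_\lambda(a^\lambda)(x)=c^pf_\Lambda(w)(Ox/\delta)$. Since $f_\Lambda(w)$ is
$\Z^N$-periodic, it follows that, for any cube $U$,
\begin{align}\label{eq:affine}
\lim_{\lambda\to\lambda_\gamma}\int_Uf_\lambda(a^\lambda)\,dx
=c^p|U|\int_Qf_\Lambda(w)\,dx\le\kappa'|\nabla a|^p|U|.
\end{align}
If $a$ is constant, we let $a^\lambda:=a$, whose energy density is zero.

\emph{Step 2: Gluing.}
Let $\alpha\in(0,1)$, $\eta\in(0,\frac12)$, and $r\in(0,\frac1{2\sqrt N})$. Let
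$a_k$ be the first-order Taylor polynomial of $u$ at $rk$, and define
\begin{align*}
u_\lambda:=\sum_{k\in\Z^N}\phi_k\,a_k^{\alpha\lambda}.
\end{align*}
If $\operatorname{dist}(x,\operatorname{supp}\nabla u)\ge1$, then
$a_k\equiv u(x)$ whenever $x\in P_k$, so $u_\lambda(x)=u(x)$. Only finitely many
$a_k$ are nonconstant. Hence, for $\lambda$ close to $\lambda_\gamma$ and for all
$k$, we have $|a_k^{\alpha\lambda}-u|\le C_ur^2$ on $P_k$, where $C_u$ depends only
on $u$ and $N$. Consequently, $|u_\lambda-u|\le C_ur^2$ and $\Delta\le2C_ur^2$ on
$\R^N$. As $u$ is Lipschitz, $u_\lambda$ satisfies \eqref{eq:growth} with $K$
independent of $\lambda$. Lemma~\ref{lem:glue} and \eqref{eq:affine} now give
\begin{align*}
\varlimsup_{\lambda\to\lambda_\gamma}\int_Af_\lambda(u_\lambda)\,dx
\le\frac{\kappa'(1+2\eta)^N}{\alpha^p}\sum_{k:\,P_k\cap A\ne\emptyset}
r^N|\nabla u(rk)|^p+C|A|\left[\frac{C_ur}{(1-\alpha)\eta}\right]^p.
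\end{align*}
As $r\to0$, the last term tends to zero, and the Riemann sum has upper limit at
most $\int_{\overline A}|\nabla u|^p\,dx$. It suffices to choose first
$(\kappa',\alpha,\eta)$ close to $(\kappa,1,0)$ and then $r$ small.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dom}}\label{sub:dom}

Let $d_X$ be a metric for $X:=L^p(\Omega)$ if $\Omega$ is bounded, and for
$X:=L^1_\loc(\R^N)$ if $\Omega=\R^N$. The \emph{upper $\Gamma$-limit} at $u\in X$ is
\begin{align*}
\overline F(u;\Omega):=\sup_{\delta>0}\,\varlimsup_{\lambda\to\lambda_\gamma}\,
\inf\left\{F_\lambda(v;\Omega):\ v\in X,\ d_X(v,u)<\delta\right\}.
\end{align*}
Two standard facts follow directly from this definition (see also \cite{dm93}).
First, $\overline F(\cdot;\Omega)$ is lower semicontinuous on $X$. Second, for any
$\lambda_j\to\lambda_\gamma$ and $u\in X$, there exists a sequence $u_j\to u$ in
$X$ with $\varlimsup_jF_{\lambda_j}(u_j;\Omega)\le\overline F(u;\Omega)$. To
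obtain recovery sequences, we therefore only need to bound $\overline F$.

\begin{proof}[Proof of Theorem \ref{thm:dom}]
Since $|\partial\Omega|=0$, Proposition~\ref{prop:smooth} with $A:=\Omega$ shows
that
\begin{align}\label{eq:upper}
\overline F(u;\Omega)\le\kappa\,\E(u;\Omega)
\end{align}
whenever $u$ is the restriction to $\Omega$ of a function in
$C_{\rm c}^\infty(\R^N)$. Such restrictions are dense in $W^{1,p}(\Omega)$.
Moreover, any $u\in BV(\Omega)$ is the $L^1(\Omega)$ limit of functions
$u_m\in W^{1,1}(\Omega)$ with $\int_\Omega|\nabla u_m|\,dx\to|Du|(\Omega)$; see
\cite[Theorem~3.9]{afp00}. By lower semicontinuity, \eqref{eq:upper} holds for any
$u\in L^p(\Omega)$ with $\E(u;\Omega)<\infty$.

If $\gamma\in(-1,0)$, then $\kappa=0$ by Lemma~\ref{lem:kappa}. So
$\overline F(\cdot;\Omega)$ vanishes on a dense subset of $L^p(\Omega)$, and hence
everywhere.

Let $\gamma\notin(-1,0)$. By \eqref{eq:upper}, there exist
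$\lambda_j\to\lambda_\gamma$ and $u_j\to\ell$ in $L^p(\Omega)$ with
$\varlimsup_jF_{\lambda_j}(u_j;\Omega)\le\kappa|\Omega|$. We truncate $u_j$ at the
levels $\pm\sup_\Omega|\ell|$ and pass to a subsequence converging almost
everywhere. Proposition~\ref{prop:coerc} then gives $|\Omega|\le C\kappa|\Omega|$.
Thus $\kappa>0$, and \eqref{eq:upper} holds trivially when $\E(u;\Omega)=\infty$.

In both cases, \eqref{eq:upper} and Theorem~\ref{thm:liminf} show that
$F_\lambda(\cdot;\Omega)$ $\Gamma$-converges to $\kappa\,\E(\cdot;\Omega)$. Taking
$\Omega:=Q_0$ and $u:=\ell$, we obtain $\cell=\kappa$, which is finite by
Lemma~\ref{lem:kappa}.
\end{proof}

\section{Passage to the Whole Space}\label{sec:whole}

Theorem~\ref{thm:liminf} already applies to $\Omega=\R^N$. What remains is to
control the interactions near infinity.

\begin{lemma}\label{lem:whole}
Let $u\in C^\infty(\R^N)$ have compactly supported gradient. Assume either that
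$u$ is constant outside a compact set, or that $N=1$ and $\gamma\notin[-1,0]$.
Then $\overline F(u;\R^N)\le\kappa\,\E(u;\R^N)$.
\end{lemma}

\begin{proof}
Choose $R>1$ with $\operatorname{supp}\nabla u\subset B_{R-1}$, and let
$u_\lambda$ be as in Proposition~\ref{prop:smooth} with $A:=B_{R+1}$. These
functions satisfy \eqref{eq:growth} with a fixed $K$, and they equal $u$ outside
$B_R$. Since $\varepsilon$ is arbitrary, it suffices to show that the pairs
$(x,y)$ with $|x|\ge R+1$ contribute $o(1)$ to $F_\lambda(u_\lambda;\R^N)$ as
$\lambda\to\lambda_\gamma$.

By symmetry and \eqref{eq:far}, those with $|y|<R$ contribute at most
$|B_R|\,\omega_{K,1}(\lambda)$. If $|y|\ge R$, then $u_\lambda(x)=u_\lambda(y)$,
except possibly when $N=1$, $\gamma\notin[-1,0]$, and $xy<0$. These exceptional
pairs contribute at most
\begin{align*}
2\lambda^p\int_{\{t\ge1:\ \lambda t^{1+\gamma/p}<|u_+-u_-|\}}t^\gamma\,dt.
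\end{align*}
This is eventually zero if $\gamma>0$, and it is at most $C\lambda^p$ if
$\gamma<-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:whole}]
Recall that $\cell=\kappa$. If $\gamma\in(-1,0)$, then Lemmas~\ref{lem:kappa}
and~\ref{lem:whole} show that $\overline F(\cdot;\R^N)$ vanishes on
$C_{\rm c}^\infty(\R^N)$. This space is dense in $L^1_\loc(\R^N)$, so (iii)
follows. From now on, $\gamma\notin(-1,0)$, and hence $\kappa>0$.

\emph{Step 1: The upper bounds in {\rm(i)} and {\rm(ii)}.}
Let $\E(u;\R^N)<\infty$. Mollification does not increase $\E(u;\R^N)$ and, when
$N=p=1$, it preserves $u_\pm$. By the lower semicontinuity of $\overline F$, we
may thus assume that $u$ is smooth. Fix $\chi\in C_{\rm c}^\infty(B_2)$ with
$0\le\chi\le1$ and $\chi=1$ on $B_1$, and let $\chi_R:=\chi(\cdot/R)$.

If $N\ge2$, we use the standard cutoff (compare \cite{hk95})
$u^R:=c_R+\chi_R(u-c_R)$, where $c_R$ is the mean of $u$ on
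$B_{2R}\setminus B_R$. Then $u^R=u$ on $B_R$. The Poincar\'e inequality on this
annulus gives
\begin{align*}
\left\|\nabla u^R-\nabla u\right\|_{L^p(\R^N)}
\le C\|\nabla u\|_{L^p(\R^N\setminus B_R)}.
\end{align*}
We apply Lemma~\ref{lem:whole} to $u^R$ and let $R\to\infty$.

If $N=1$, let $u^R(x):=u(0)+\int_0^x\chi_Ru'\,dt$. Then $u^R=u$ on $(-R,R)$ and
$\E(u^R;\R)\le\E(u;\R)$. For $\gamma\ne-1$, we conclude as before. For
$\gamma=-1$, we first make the two limits at infinity equal. Let
$m_R:=\int_\R\chi_Ru'\,dt$, and fix a smooth nondecreasing function $\zeta$ that
equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For $S>2R$, the function
$u^R-m_R\zeta(\cdot/S)$ is constant outside a compact set and equals $u^R$ on
$(-S,S)$. By Lemma~\ref{lem:whole} and lower semicontinuity,
\begin{align*}
\overline F(u^R;\R)\le\kappa\,\E(u;\R)
+\kappa\lim_{S\to\infty}|m_R|^pS^{1-p}\|\zeta'\|_{L^p(\R)}^p.
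\end{align*}
The limit is $0$ if $p>1$ and $|m_R|$ if $p=1$. In the latter case,
$m_R\to u_+-u_-$ as $R\to\infty$. Letting $R\to\infty$ gives the required upper
bounds.

\emph{Step 2: The lower bounds.}
In case (i), the lower bound is Theorem~\ref{thm:liminf}. Let
$(N,p,\gamma)=(1,1,-1)$, $\lambda_j\to0$, and $u_j\to u$ in $L^1_\loc(\R)$. We may
assume that $F_{\lambda_j}(u_j;\R)\to L<\infty$ and that $u_j\to u$ almost
everywhere. By Theorem~\ref{thm:liminf}, $u\in\dot{BV}(\R)$; in particular, $u$ is
essentially bounded.

Let $\widetilde u_j(s):=u_j(1/s)$ and $\widetilde u(s):=u(1/s)$ for $s\ne0$. For
the present parameters, the condition in \eqref{eq:F} reads
$|u(x)-u(y)|>\lambda$, and the measure $|x-y|^{-2}\,dx\,dy$ is invariant under
$(x,y)\mapsto(1/x,1/y)$. Hence, for any $R\in(0,\infty)$,
\begin{align*}
F_{\lambda_j}(u_j;\R)\ge F_{\lambda_j}\left(u_j;(-R,R)\right)
+F_{\lambda_j}\left(\widetilde u_j;(-1/R,1/R)\right).
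\end{align*}
Since $\widetilde u_j\to\widetilde u$ almost everywhere,
Theorem~\ref{thm:liminf} applies to both terms. The one-sided essential limits of
$\widetilde u$ at $0$ are $u_\pm$, so
$\E(\widetilde u;(-1/R,1/R))\ge|u_+-u_-|$. Therefore
\begin{align*}
L\ge\kappa\left[|Du|((-R,R))+|u_+-u_-|\right],
\end{align*}
and the lower bound in (ii) follows on letting $R\to\infty$.
\end{proof}

\end{document}
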